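\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\OO{\mathrm{O}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cV{\mathcal{V}}
\newcommand\cH{\mathcal{H}}
\newcommand\cD{\mathcal{D}}
\newcommand\cP{\mathcal{P}}
\newcommand\cM{\mathcal{M}}
\newcommand\cX{\mathcal{X}}
\newcommand\bv{\bm{v}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Character sums beyond the Burgess range]{Character sums to prime square moduli\\ beyond the Burgess range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
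We prove a nontrivial bound for the sum of a primitive Dirichlet character modulo $q=p^2$ over every interval of length $q^{7/30+\epsilon}$, below the threshold $q^{1/4}$ of Burgess. In this generality the saving is a constant factor, and it comes from showing that a positive proportion of the summands are equidistributed on the circle. Under an explicit Diophantine condition on the position of the interval, we obtain a power saving from length $q^{1/4-1/2000}$. The proofs convert the character sum into a family of bilinear forms with Kloosterman fractions modulo $p$, indexed by the short vectors of a lattice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Burgess barrier}
A principal use of complete sums of products is to estimate sums that are too short for the completion method. The model case is the character sum
\begin{equation}
\label{basic-sum}
S(\chi;u,N)=\sum_{n=1}^N\chi(u+n),
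\end{equation}
where $\chi$ is a primitive character modulo $q$ and $u\in\ZZ$ is arbitrary. Starting from square-root cancellation in complete sums of products of additive shifts of $\chi$ and $\bar\chi$, Burgess~\cite{Burgess} proved that, for cube-free $q$ and every $k\in\mathbb{N}$,
\begin{equation}
\label{burgess}
S(\chi;u,N)\ll_{k,\epsilon}N^{1-1/k}q^{(k+1)/(4k^2)+\epsilon}.
\end{equation}
This saves a power of $q$ as soon as $N\geqslant q^{1/4+\epsilon}$.

The estimate \eqref{burgess} has two well-known limitations. The restriction on $q$ comes from singular stationary points in the complete sums to high prime power moduli, a phenomenon which Mili\'cevi\'c, Robinson, and Shupe~\cite{MRS} recently quantified for sums of products of Kloosterman sums. The exponent $1/4$ is of a different nature. It is what the method gives when the complete sums exhibit full square-root cancellation, so better individual bounds on them cannot lower it. This second limitation is our subject.

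The exponent $1/4$ has been passed for \eqref{basic-sum} in two kinds of special situations. In the first, the interval starts at the origin, so that the values of $\chi$ at small primes control the sum. Here Hildebrand~\cite{Hildebrand} showed for prime $q$ that $S(\chi;0,N)=o(N)$ when $N\geqslant q^{1/4-o(1)}$, and the zero-free half-plane for Dirichlet $L$-functions established in \cite{QRH} (and slightly enlarged in \cite{Liu}) now gives a power saving for $N\geqslant q^{\epsilon}$. In the second, $q$ is a high prime power or has only small prime factors, so that differencing methods apply; see Postnikov~\cite{Postnikov}, Graham and Ringrose~\cite{GR}, and Cochrane, Granville, and Zheng~\cite{CGZ}.

Neither approach reaches a general interval that is shorter than every prime factor of $q$. Even the Lindel\"of hypothesis, applied in the obvious way after writing $u$ as a ratio of small integers modulo $q$, gives only $S(\chi;u,N)\ll(qN)^{1/4+\epsilon}$, which is trivial for $N\leqslant q^{1/3}$.

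\subsection{Prime square moduli and Fermat quotients}
From now on, $q=p^2$ is the square of a large prime, and the Burgess threshold is $p^{1/2}$. These moduli have an arithmetic interest of their own. If
\[ F_p(x)=\frac{x^{p-1}-1}{p}\qquad(p\nmid x) \]
denotes the Fermat quotient, then $x\mapsto e(F_p(x)/p)$ is a primitive character modulo $p^2$. Heath-Brown~\cite{HB} combined this observation with \eqref{burgess}, and it follows that $F_p(x)/p$ is equidistributed modulo $1$ on every interval of length $p^{1/2+\epsilon}$. Shparlinski~\cite{Shp} treated much shorter sums for almost all $p$, and pointed out that his method is confined to initial intervals. We are not aware of a previous nontrivial bound for \eqref{basic-sum} that is valid for all $u$ at any length $N=p^{1/2-\delta}$ with a fixed $\delta>0$.

\subsection{The height of an interval and the main results}
Our treatment of an interval depends on how well its endpoint can be represented by a fraction modulo $p$. We measure this as follows.

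\begin{definition}
\label{height-def}
For $u\in\ZZ$ and $1\leqslant N\leqslant p$, consider the lattice and the norm
\[ \Lambda_u=\{(r,s)\in\ZZ^2:r\equiv su\pmod p\},\qquad |(r,s)|_N=\max\big(|r|/N,|s|\big). \]
The \emph{height} $\sigma(u,N)$ is the least norm of a nonzero vector in $\Lambda_u$. A vector $(r,s)\in\Lambda_u$ is \emph{admissible} if
\[ s\geqslant 1,\qquad\gcd(r,s)=1,\qquad r\not\equiv su\pmod{p^2}. \]
\end{definition}

Since $\Lambda_u$ has covolume $p$, Minkowski's theorem gives
\begin{equation}
\label{minkowski}
1\leqslant\sigma(u,N)\leqslant(p/N)^{1/2}.
\end{equation}
Initial intervals are at the lower end of this range, and typical intervals are at the upper end. We will use different sources of cancellation for small and for large heights. Together they cover all intervals, and they yield our main result.

\begin{theorem}
\label{main-theorem}
For every $\epsilon>0$, there exist $c,\eta>0$ such that the following holds for all sufficiently large primes $p$. Let $q=p^2$, and let $u$ and $N\geqslant q^{7/30+\epsilon}$ be integers. Then there is a weight $W:[N]\to[0,1]$ such that, for every primitive character $\chi$ modulo $q$,
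\begin{equation}
\label{weight}
\sum_{n=1}^NW(n)\geqslant 2cN,\qquad\bigg|\sum_{n=1}^NW(n)\chi(u+n)\bigg|\leqslant Np^{-\eta}.
\end{equation}
Consequently,
\begin{equation}
\label{main-estimate}
|S(\chi;u,N)|\leqslant(1-c)N,
\end{equation}
and every arc $I$ of the unit circle of normalized length $|I|\geqslant p^{-\eta/2}$ satisfies
\begin{equation}
\label{arcs}
\#\{n\in[N]:\chi(u+n)\in I\}\geqslant c|I|N.
\end{equation}
\end{theorem}

For intervals of nearly maximal height, the weight can be made almost constant, and we obtain a power saving in the sum \eqref{basic-sum} itself.

\begin{theorem}
\label{power-theorem}
There is an absolute constant $\eta>0$ with the following property. Let $q=p^2$, and let $u\in\ZZ$ satisfy
\begin{equation}
\label{diophantine}
s\|su/p\|\geqslant p^{-1/2000}\qquad(1\leqslant s\leqslant p^{1/4}).
\end{equation}
Then, for every primitive character $\chi$ modulo $q$ and every integer $N\geqslant q^{1/4-1/2000}$,
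\[ S(\chi;u,N)\ll Np^{-\eta}. \]
\end{theorem}

\begin{remark}
By \eqref{arcs}, the normalized Fermat quotients $F_p(x)/p$ visit every arc of $\mathbb{R}/\ZZ$ with at least a fixed fraction of the expected frequency as $x$ runs over any interval of length $p^{7/15+\epsilon}$. Theorem~\ref{power-theorem} shows that they are equidistributed on explicit intervals of length $p^{0.499}$ far from the origin; see Example~\ref{sqrt2-example}.
\end{remark}

\begin{remark}
The saving in \eqref{main-estimate} is only a constant factor. We do not prove that $S(\chi;u,N)=o(N)$ for all $u$ below the Burgess range, and our method gives nothing for prime moduli. We have not optimized the exponents.
\end{remark}

\begin{remark}
Here is the idea of the proofs. An admissible vector $(r,s)$ expresses $\chi(u+n)$ in terms of the small integer $r+sn$, as a character value times a Kloosterman fraction modulo $p$. When $r+sn=\ell m$, the character splits off into the coefficients of a bilinear form, and $\ell$ and $m$ can move independently along short progressions. Such a form cancels unless the starting point of one of the progressions lies in a small exceptional set. To avoid these sets, we need more than $p$ pairs of starting points. One vector supplies about $N^2$ pairs, which recovers exactly the threshold $N=p^{1/2}$. If the height is large, there are many admissible vectors, and their starting points are all different. If it is small, then $\ell$ can be taken so small that congruences between reciprocals become equations. Either way there is room to spare; see Proposition~\ref{bilinear-prop}.
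\end{remark}

\begin{remark}
The tools we use for bilinear Kloosterman sums are known. The passage from congruences to equations goes back to Karatsuba~\cite{Karatsuba}, and shifting by products followed by a count of zeros of rational functions goes back to Friedlander and Iwaniec~\cite{FI}. Bourgain~\cite{Bourgain} estimated bilinear Kloosterman sums over two arbitrary intervals with $|I_1||I_2|>p^{1/2+\epsilon}$. Bourgain and Garaev~\cite{BG} went below this range by pairing a long interval with a very short one, and the second part of Proposition~\ref{bilinear-prop} follows the same plan. What we add is the reduction of \eqref{basic-sum} to such forms and the gain from averaging over $\Lambda_u$.

The zero-free half-plane of \cite{QRH} enters only in the proof of Theorem~\ref{main-theorem}, and only for those intervals that reduce modulo $p^2$ to a progression of small integers. Theorem~\ref{power-theorem} is independent of it.
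\end{remark}

\subsection{Organization of the paper}
Section~\ref{preliminaries-section} contains the linearization of $\chi$, a count of admissible vectors, and the facts we need about sums of reciprocals and about character sums at the origin. In section~\ref{factorization-section}, we prove our key estimate, a power saving for \eqref{basic-sum} weighted by divisors of $r+sn$. In section~\ref{concentration-section}, we show that a suitable average of these weights is nearly constant when the height is nearly maximal. The two theorems are deduced in section~\ref{proofs-section}.

\subsection{Notation}
We put $e(z)=e^{2\pi iz}$ and $[N]=\{1,\dots,N\}$, and $\|z\|$ is the distance from $z$ to the nearest integer. A bar over an integer denotes its inverse to the modulus at hand. The symbols $\ll$, $\OO$, and $\asymp$ have their usual meaning, with constants that may depend on $\epsilon$ but never on $p$, $\chi$, $u$, or $N$. Throughout, $p$ is sufficiently large in terms of $\epsilon$, and $p^{o(1)}$ stands for a quantity which is $\OO_{\delta}(p^{\delta})$ for every $\delta>0$.

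\section{Preliminaries and first steps}
\label{preliminaries-section}

\subsection{Linearization modulo \texorpdfstring{$p^2$}{p squared}}
The following identity is the reason for working with prime square moduli.

\begin{lemma}
\label{linearization-lemma}
Let $\chi$ be a primitive character modulo $p^2$, and let $(r,s)\in\Lambda_u$ be admissible. Then $p\nmid s$, and there is an integer $a\not\equiv0\pmod p$ such that, for every $n\in\ZZ$,
\[ \chi(u+n)=\bar\chi(s)\chi(r+sn)e\Big(\frac{a\,\overline{(r+sn)}}{p}\Big), \]
where the right-hand side is read as $0$ if $p\mid r+sn$.
\end{lemma}

\begin{proof}
If $p\mid s$, then $p\mid r$, contrary to $\gcd(r,s)=1$. The map $z\mapsto\chi(1+pz)$ is an additive character modulo $p$, and it is nontrivial because $\chi$ is primitive. Thus $\chi(1+pz)=e(\lambda z/p)$ with $p\nmid\lambda$. Write $su=r+pw$, where $p\nmid w$ by admissibility, and put $v=r+sn$, so that $s(u+n)=v+pw$. If $p\mid v$, then $\chi(u+n)=0$. Otherwise $v+pw\equiv v(1+pw\bar v)\pmod{p^2}$, and the claim holds with $a=\lambda w$.
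\end{proof}

\subsection{Counting admissible vectors}
When the height is large, admissible vectors are plentiful already at a scale smaller than $N$.

\begin{lemma}
\label{lattice-lemma}
Let $\epsilon>0$, $N\leqslant p^{1/2}$, $\sigma=\sigma(u,N)$, and $p^{1+\epsilon}/(N\sigma)\leqslant Y\leqslant N$. Then the number of admissible vectors in the rectangle
\[ \Omega_Y=\{(r,s)\in\mathbb{R}^2:|r|\leqslant YN,\ Y/2<s\leqslant Y\} \]
is $\asymp Y^2N/p$.
\end{lemma}

\begin{proof}
Recall that a planar lattice of covolume $\Delta$ and first minimum $\lambda_1$ has $\mathrm{area}(\Omega)/\Delta+\OO(1+Y/\lambda_1)$ points in any convex subset $\Omega$ of the ball of radius $Y$. Therefore
\[ |\Omega_Y\cap k\Lambda_u|=\frac{Y^2N}{k^2p}+\OO\Big(\frac{Y}{k\sigma}\Big)\qquad(1\leqslant k\leqslant Y/\sigma), \]
while the intersection is empty for $k>Y/\sigma$. By M\"obius inversion and \eqref{minkowski}, the number of primitive vectors of $\Lambda_u$ in $\Omega_Y$ is
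\[ \frac{6}{\pi^2}\frac{Y^2N}{p}+\OO\Big(\frac{Y\log p}{\sigma}\Big)=\Big(\frac6{\pi^2}+\OO(p^{-\epsilon}\log p)\Big)\frac{Y^2N}{p}, \]
and $Y^2N/p\geqslant p^{2\epsilon}$. These vectors have $0<s<p$, so any common factor of $r$ and $s$ could be divided out within $\Lambda_u$; hence $\gcd(r,s)=1$. If two of them satisfy $r\equiv su\pmod{p^2}$, then their determinant is divisible by $p^2$ and is at most $2Y^2N<p^2$ in absolute value, so they coincide. Thus all but at most one are admissible.
\end{proof}

\subsection{Bilinear forms and sums of reciprocals}
For a finite set $\cX$ of integers coprime to $Q$, let $J_k(\cX;Q)$ be the number of solutions of
\[ \bar x_1+\dots+\bar x_k\equiv\bar x_{k+1}+\dots+\bar x_{2k}\pmod Q,\qquad x_1,\dots,x_{2k}\in\cX. \]
The next two lemmas are standard (see \cite{Karatsuba,BG}), and we include their short proofs.

\begin{lemma}
\label{holder-lemma}
Let $\gcd(a,Q)=1$. For $i=1,2$, let $k_i\in\mathbb{N}$, let $\cX_i$ be a set of at most $X_i$ integers coprime to $Q$, and let $\beta_i:\cX_i\to\mathbb{C}$ satisfy $|\beta_i|\leqslant1$. Then
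\[ \bigg|\frac1{X_1X_2}\sum_{x_1\in\cX_1}\sum_{x_2\in\cX_2}\beta_1(x_1)\beta_2(x_2)e\Big(\frac{a\bar x_1\bar x_2}{Q}\Big)\bigg|^{2k_1k_2}\leqslant Q\,\frac{J_{k_1}(\cX_1;Q)}{X_1^{2k_1}}\,\frac{J_{k_2}(\cX_2;Q)}{X_2^{2k_2}}. \]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the double sum, and let $\nu(y)$ count the $k_2$-tuples from $\cX_2$ whose reciprocals add up to $y$ modulo $Q$. By H\"older's inequality in $x_1$, there are unimodular $\theta(x_1)$ such that
\[ |\Sigma|^{k_2}\leqslant X_1^{k_2-1}\sum_{y\bmod Q}\nu(y)f(y),\qquad f(y)=\bigg|\sum_{x_1\in\cX_1}\theta(x_1)e\Big(\frac{ay\bar x_1}{Q}\Big)\bigg|. \]
A second application gives $(\sum\nu f)^{2k_1}\leqslant(\sum\nu)^{2k_1-2}(\sum\nu^2)(\sum f^{2k_1})$. It remains to note that $\sum\nu\leqslant X_2^{k_2}$, $\sum\nu^2=J_{k_2}(\cX_2;Q)$, and $\sum f^{2k_1}\leqslant QJ_{k_1}(\cX_1;Q)$.
\end{proof}

\begin{lemma}
\label{energy-lemma}
Let $k\in\mathbb{N}$.
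\begin{enumerate}
\item\label{energy-average} Let $B$ be a positive integer with $\max(k,B)<p\leqslant B^k$, and for $x\in\ZZ/p\ZZ$ put
\[ \omega(x)=B^{-2k}J_k\big(\{x+b:b\in[B],\ p\nmid x+b\};p\big). \]
Then, for every $R>0$, there are $\OO_k(R)$ classes $x$ with $\omega(x)>1/R$.
\item\label{energy-primes} If $\cX$ is a set of primes in $(k,P]$ not dividing $Q$, and $kP^{2k-1}<Q$, then $J_k(\cX;Q)\leqslant k!\,|\cX|^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{energy-average}, fix $\bm{b}\in[B]^{2k}$ and consider $\sum_{i\leqslant k}(x+b_i)^{-1}-\sum_{i>k}(x+b_i)^{-1}$ as a rational function of $x$ modulo $p$. Unless the two halves of $\bm{b}$ are permutations of each other, it has a pole, and so it has fewer than $2k$ zeros. Hence $\sum_x\omega(x)\leqslant2k+k!\,pB^{-k}\ll_k1$, which implies the claim.

For \eqref{energy-primes}, clearing denominators gives a congruence between two integers in $[1,kP^{2k-1}]$, which must be an equality. Thus $\sum_{i\leqslant k}1/x_i=\sum_{i>k}1/x_i$ in $\mathbb{Q}$. The multiplicities with which a prime $\ell\in\cX$ occurs on the two sides are then congruent modulo $\ell$, and they are equal because $\ell>k$.
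\end{proof}

\subsection{Character sums at the origin}
We quote the following result.

\begin{theorem}[{\cite[Theorem 1.1]{QRH}}]
\label{qrh-theorem}
No Dirichlet $L$-function has a zero in the half-plane $\mathrm{Re}\,z>7/8$.
\end{theorem}

\begin{lemma}
\label{origin-lemma}
For every nonprincipal character $\psi$ modulo $Q$, every $X\geqslant1$, and every $\delta>0$,
\[ \sum_{n\leqslant X}\psi(n)\ll_{\delta}X^{7/8}(QX)^{\delta}. \]
\end{lemma}

\begin{proof}
This is Littlewood's classical argument \cite[\S14.2]{Titchmarsh}. Write $C=Q(|\mathrm{Im}\,z|+2)$. By Theorem~\ref{qrh-theorem}, $\log L(z,\psi)$ is holomorphic for $\mathrm{Re}\,z>7/8$, where its real part is at most $\OO(\log C)$. It is also bounded for $\mathrm{Re}\,z\geqslant3/2$. The Borel--Carath\'eodory and three circles theorems, on circles centered at $2+i\,\mathrm{Im}\,z$, give $\log L(z,\psi)\ll_{\delta}(\log C)^{1-\delta'}$ for $\mathrm{Re}\,z\geqslant7/8+\delta/2$, with some $\delta'=\delta'(\delta)>0$. So $L(z,\psi)\ll_{\delta}C^{\delta/2}$ there. Now apply Perron's formula truncated at height $2X$, and move the contour to $\mathrm{Re}\,z=7/8+\delta/2$.
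\end{proof}

\section{The factorization argument}
\label{factorization-section}

Let $\chi$ be a primitive character modulo $p^2$, and let $(\alpha_{\ell})$ be complex numbers with $|\alpha_{\ell}|\leqslant1$, supported on $L<\ell\leqslant2L$. For an admissible vector $\bv=(r,s)\in\Lambda_u$, define
\begin{equation}
\label{T-def}
T(\bv)=\sum_{n=1}^N\chi(u+n)\sum_{\ell\mid r+sn}\alpha_{\ell}.
\end{equation}
This section is devoted to the following estimate.

\begin{proposition}
\label{bilinear-prop}
For every $\epsilon>0$, there is an $\eta>0$ with the following property. Suppose that
\[ N\leqslant p^{1/2-\epsilon},\qquad Y\geqslant1,\qquad Yp^{\epsilon}\leqslant L\leqslant Np^{-\epsilon}, \]
and let $\cV$ be a nonempty set of admissible vectors $\bv$ with $Y/2<|\bv|_N\leqslant Y$. Assume that either
\begin{enumerate}
\item\label{many-vectors} $|\cV|N\geqslant p^{1/2+\epsilon}$, or
\item\label{small-primes} $(\alpha_{\ell})$ is supported on primes, $L\leqslant p^{1/7-\epsilon}$, and $L^2N^2\geqslant Y^3p^{1+\epsilon}$.
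\end{enumerate}
Then
\[ \frac1{|\cV|}\sum_{\bv\in\cV}|T(\bv)|\ll Np^{-\eta}. \]
\end{proposition}

Throughout the section, we keep these hypotheses and set
\[ B=\lfloor p^{\epsilon/10}\rfloor,\qquad k=\lceil20/\epsilon\rceil,\qquad D_1=\frac{L}{YB^2},\qquad D_2=\frac{N}{LB^2}. \]
Then $B^k\geqslant p$ and $D_1,D_2\geqslant B^8$. We write $\cD_i$ for the set of primes in $(D_i/2,D_i]$, and $\omega$ for the function in Lemma~\ref{energy-lemma}\eqref{energy-average}. A quantity is called \emph{negligible} if it is at most $Np^{o(1)}/B$ in absolute value.

\subsection{Shifting the two factors}
For $\bv=(r,s)\in\cV$, let $a$ be as in Lemma~\ref{linearization-lemma}, and put
\begin{gather*}
\cH(\bv)=\big\{(\ell,m)\in\ZZ^2:L/2<\ell\leqslant2L,\ \ell m=r+sn\text{ for some }n\in[N]\big\},\\
K_{\bv}(\ell,m)=\alpha_{\ell}\chi(\ell)\chi(m)e\big(a\bar\ell\bar m/p\big),
\end{gather*}
with $K_{\bv}(\ell,m)=0$ if $p\mid\ell m$. By that lemma, $\chi(s)T(\bv)$ is the sum of $K_{\bv}$ over $\cH(\bv)$. Since $|r+sn|\leqslant2YN$ and $\gcd(r,s)=1$, every $(\ell,m)\in\cH(\bv)$ satisfies
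\begin{equation}
\label{m-bound}
|m|\leqslant4YN/L,\qquad\gcd(\ell m,s)=1.
\end{equation}
There are at most $2L\leqslant N/B$ pairs with $m=0$, so the divisor bound gives $|\cH(\bv)|\leqslant Np^{o(1)}$.

\begin{lemma}
\label{shift-lemma}
For all integers $0\leqslant y_1\leqslant D_1B$ and $0\leqslant y_2\leqslant D_2B$, the difference
\[ \chi(s)T(\bv)-\sum_{(\ell,m)\in\cH(\bv)}K_{\bv}(\ell+sy_1,m+sy_2) \]
is negligible.
\end{lemma}

\begin{proof}
Write $(\ell',m')=(\ell+sy_1,m+sy_2)$. The only terms that do not cancel have $L<\ell'\leqslant2L$ and $m'\neq0$, with exactly one of $(\ell,m)$ and $(\ell',m')$ in $\cH(\bv)$. Since $sy_1\leqslant L/B$ and $sy_2\leqslant YN/(LB)$, such a term has $L/2<\ell\leqslant2L$ and $m\ll YN/L$. Moreover, $\ell m=r+sn$ and $\ell'm'=r+sn'$ for integers $n$ and $n'$ with
\[ n'-n=y_1m+y_2\ell'\ll N/B. \]
Exactly one of $n$ and $n'$ lies in $[N]$, so $n'$ is within $\OO(N/B)$ of $0$ or $N$. Each such $n'$ accounts for $p^{o(1)}$ pairs $(\ell',m')$.
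\end{proof}

\subsection{Distribution of the starting points}
We call $\tau=(\bv,\ell,m,d_1,d_2)$ a \emph{configuration} if $\bv=(r,s)\in\cV$, $(\ell,m)\in\cH(\bv)$, and $d_i\in\cD_i$. We give each configuration the mass $1/(|\cV||\cD_1||\cD_2|)$, so that the total mass is at most $Np^{o(1)}$. The \emph{starting points} of $\tau$ are the classes
\[ x_1(\tau)=\ell\,\overline{sd_1}\bmod p,\qquad x_2(\tau)=m\,\overline{sd_2}\bmod p. \]
The next lemma is the place where the size of $\cV$ is exploited.

\begin{lemma}
\label{starting-lemma}
Let
\begin{equation}
\label{R-def}
R_1=\frac{|\cV|L^2}{YB^3},\qquad R_2=\frac{|\cV|YN^2}{L^2B^4}.
\end{equation}
Outside a set of configurations of negligible mass, we have $\omega(x_1(\tau))\leqslant1/R_1$ and $\omega(x_2(\tau))\leqslant1/R_2$.
\end{lemma}

\begin{proof}
We first discard the configurations with $|\ell m|\leqslant YN/B$. If $s\leqslant Y/4$, then $|r|>YN/2$, so $|r+sn|>YN/4$ and there are none. If $s>Y/4$, they arise from $\OO(N/B)$ values of $n$. In both cases their mass is negligible. Next we discard the configurations with $d_1\mid\ell$ or $d_2\mid m$. For each remaining pair $(\ell,m)$, this affects $\OO(\log p)$ elements of $\cD_i$, and $|\cD_i|\gg B^8/\log p$, so the mass is again negligible. By \eqref{m-bound}, in the configurations that survive, both $\ell/(sd_1)$ and $m/(sd_2)$ are fractions in lowest terms.

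We claim that, for each class $x$ modulo $p$ and $i=1,2$, the surviving configurations with $x_i(\tau)=x$ have mass at most
\begin{equation}
\label{fibre-mass}
Np^{o(1)}/(BR_i).
\end{equation}
The lemma follows from this claim, since by Lemma~\ref{energy-lemma}\eqref{energy-average} only $\OO(R_i)$ classes have $\omega(x)>1/R_i$.

If $x_1(\tau)=x_1(\tau')$, then $\ell s'd_1'\equiv\ell'sd_1\pmod p$. Both sides lie in $[1,2L^2]$ and $2L^2<p$, so $\ell/(sd_1)=\ell'/(s'd_1')$. Thus $x$ determines $\ell$ and $sd_1$. This leaves $\OO(\log p)$ choices for $(s,d_1)$, and $s$ determines $r$ because $|r|\leqslant YN<p/2$. The integer $n$ with $\ell m=r+sn$ then lies in a single class modulo $\ell$, which leaves $\OO(N/L)$ choices for $m$. The mass in question is therefore at most
\[ p^{o(1)}\frac{N/L}{|\cV|D_1}=p^{o(1)}\frac{NYB^2}{|\cV|L^2}, \]
which is \eqref{fibre-mass} for $i=1$.

If $x_2(\tau)=x_2(\tau')$, then $ms'd_2'\equiv m'sd_2\pmod p$, and both sides are at most $4(YN/L)^2\leqslant4N^2<p/2$ in absolute value. As before, $x$ determines $m$ and leaves $\OO(\log p)$ choices for $(\bv,d_2)$. Now $n$ lies in a single class modulo $|m|$, and $|m|>YN/(2LB)$, so there are $\OO(LB/Y)$ choices for $\ell$. The mass is at most
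\[ p^{o(1)}\frac{LB/Y}{|\cV|D_2}=p^{o(1)}\frac{L^2B^3}{|\cV|YN}, \]
which is \eqref{fibre-mass} for $i=2$.
\end{proof}

\subsection{Estimation of the bilinear forms}

\begin{proof}[Proof of Proposition~\ref{bilinear-prop}]
Assume \eqref{many-vectors} first. For a configuration $\tau$, put
\[ G(\tau)=\frac1{B^2}\sum_{b_1,b_2\in[B]}K_{\bv}(\ell+sd_1b_1,m+sd_2b_2). \]
Averaging Lemma~\ref{shift-lemma} over $y_i=d_ib_i$ shows that, up to a negligible error,
\begin{equation}
\label{T-by-G}
\frac1{|\cV|}\sum_{\bv\in\cV}|T(\bv)|\leqslant\frac1{|\cV||\cD_1||\cD_2|}\sum_{\tau}|G(\tau)|.
\end{equation}
Since $|G(\tau)|\leqslant1$, it suffices to save a power of $p$ in $G(\tau)$ when $\omega(x_i(\tau))\leqslant1/R_i$ for $i=1,2$, by Lemma~\ref{starting-lemma}. The arguments of $K_{\bv}$ are congruent to $sd_i(x_i(\tau)+b_i)$ modulo $p$, and $J_k(\,\cdot\,;p)$ is unchanged when a set is multiplied by a unit. Hence Lemma~\ref{holder-lemma} with $k_1=k_2=k$ gives
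\[ |G(\tau)|^{2k^2}\leqslant p\,\omega(x_1(\tau))\,\omega(x_2(\tau))\leqslant\frac{p}{R_1R_2}=\frac{pB^7}{|\cV|^2N^2}\leqslant p^{-\epsilon}, \]
as required.

Now assume \eqref{small-primes}. Let $B_1=\lfloor D_1B\rfloor\asymp L/(YB)$, and this time put
\[ G(\tau)=\frac1{B_1B}\sum_{b_1\in[B_1]}\sum_{b_2\in[B]}K_{\bv}(\ell+sb_1,m+sd_2b_2). \]
Then \eqref{T-by-G} holds again, by averaging over $y_1=b_1$ and $y_2=d_2b_2$. The first argument of $K_{\bv}$ may be restricted to a set $\cX_1$ of at most $B_1$ primes in $(L,2L]$. Since $4(2L)^7<p$, Lemma~\ref{energy-lemma}\eqref{energy-primes} gives $J_4(\cX_1;p)\leqslant24B_1^4$. When $\omega(x_2(\tau))\leqslant1/R_2$, Lemma~\ref{holder-lemma} with $k_1=4$ and $k_2=k$ yields
\[ |G(\tau)|^{8k}\leqslant\frac{24p}{B_1^4R_2}\ll\frac{pB^8Y^3}{L^2N^2}\leqslant p^{-\epsilon/5}. \]
In view of Lemma~\ref{starting-lemma}, this completes the proof.
\end{proof}

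\section{The concentration argument}
\label{concentration-section}

To remove the divisor weights from \eqref{T-def}, we need to know that the weights attached to different vectors are nearly uncorrelated. The Chinese remainder theorem does not suffice, since the product of two of the divisors exceeds $N$. When the height is nearly maximal, however, the excess is small enough to be recovered from Lemma~\ref{holder-lemma}.

\subsection{The weights}
In this section, we fix
\begin{equation}
\label{parameters}
\begin{gathered}
p^{0.499}\leqslant N\leqslant3p^{0.499},\qquad Y=p^{0.2525},\\
L_1=p^{0.096},\qquad L_2=p^{0.157},\qquad L=L_1L_2=p^{0.253},
\end{gathered}
\end{equation}
and we assume that $\sigma(u,N)\geqslant p^{0.249}$. Let $\cV$ be the set of admissible vectors in $\Omega_Y$. Lemma~\ref{lattice-lemma} applies with $\epsilon=1/2000$ and gives $|\cV|\asymp p^{0.004}$.

For $i=1,2$, let $\cP_i$ be the set of primes in $(L_i,\sqrt2L_i]$ which do not divide $s$ for any $(r,s)\in\cV$. This condition excludes only $\OO(|\cV|)$ primes. Put
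\[ \cM=\{\ell_1\ell_2:\ell_1\in\cP_1,\ \ell_2\in\cP_2\}\subseteq(L,2L],\qquad\mu=\sum_{m\in\cM}\frac1m\asymp\frac1{(\log p)^2}, \]
and, for $\bv=(r,s)\in\cV$,
\[ W_{\bv}(n)=\#\{m\in\cM:m\mid r+sn\}. \]

\subsection{Covariances}
Fix a Schwartz function $\Phi\geqslant0$ with $\Phi\geqslant1$ on $[0,1]$, whose Fourier transform $\hat\Phi$ is supported in $[-1,1]$, and define
\[ C(\bv,\bv')=\sum_{n\in\ZZ}\Phi\Big(\frac nN\Big)(W_{\bv}(n)-\mu)(W_{\bv'}(n)-\mu). \]

\begin{lemma}
\label{covariance-lemma}
For distinct $\bv=(r,s)$ and $\bv'=(r',s')$ in $\cV$, we have $C(\bv,\bv')\ll Np^{-0.001}$.
\end{lemma}

\begin{proof}
By Poisson summation,
\begin{equation}
\label{poisson}
\sum_{n\equiv n_0\bmod M}\Phi\Big(\frac nN\Big)=\frac NM\sum_{h\in\ZZ}\hat\Phi\Big(\frac{hN}{M}\Big)e\Big(\frac{hn_0}{M}\Big).
\end{equation}
For $M<N$, only $h=0$ contributes. Since $2L<N$, it follows that
\begin{equation}
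\label{C-expanded}
C(\bv,\bv')=\sum_{m,m'\in\cM}\ \sum_{\substack{m\mid r+sn\\m'\mid r'+s'n}}\Phi\Big(\frac nN\Big)-\hat\Phi(0)N\mu^2.
\end{equation}
Distinct admissible vectors are not proportional, so
\[ \Delta:=s'(r+sn)-s(r'+s'n)=rs'-r's=pj,\qquad0<|j|\leqslant2Y^2N/p\ll p^{0.004}. \]
In particular, $\Delta$ is coprime to every element of $\cM$, and only coprime pairs $m,m'$ contribute to \eqref{C-expanded}. For such a pair, $n$ runs over one class $n_0$ modulo $mm'$, and we apply \eqref{poisson}. The terms with $h=0$ add up to $\hat\Phi(0)N(\mu^2+\OO(1/L_1))$. The others have
\[ 0<|h|\leqslant H:=4L^2/N\ll p^{0.007}. \]

Fix $h$ and $m'$. Choose $n'$ with $m'\mid r'+s'n'$, and put $A=r+sn'$. Then $\gcd(A,s)=1$ and $s'A\equiv\Delta\pmod{m'}$, so $\gcd(A,sm')=1$. Writing $r+sn_0=mz$, we have $mz\equiv A\pmod{sm'}$, and hence
\[ \frac{n_0}{mm'}=\frac{z}{sm'}-\frac{r}{smm'}\equiv\frac{A\bar m}{sm'}-\frac{r}{smm'}\pmod1. \]
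The contribution of $h$ and $m'$ to \eqref{C-expanded} is therefore
\begin{equation}
\label{h-contribution}
\frac{N}{Lm'}\sum_{\substack{m\in\cM\\\gcd(m,m')=1}}g\Big(\frac mL\Big)e\Big(\frac{hA\bar m}{sm'}\Big),\qquad g(y)=\frac1y\hat\Phi\Big(\frac{hN}{yLm'}\Big)e\Big(-\frac{hr}{ysLm'}\Big).
\end{equation}
As $|h|N/(Lm')\leqslant4$ and $|r|/s\leqslant2N$, each derivative of $g$ is uniformly bounded on $[1/2,4]$. After multiplying $g$ by a fixed smooth cutoff equal to $1$ on $[1,2]$, Mellin inversion separates the factors of $m=\ell_1\ell_2$ at a bounded cost. So \eqref{h-contribution} is
\[ \ll\frac{N}{L^2}\sup_{|\beta_1|,|\beta_2|\leqslant1}\bigg|\sum_{\substack{\ell_1\in\cP_1\\\ell_1\nmid m'}}\sum_{\substack{\ell_2\in\cP_2\\\ell_2\nmid m'}}\beta_1(\ell_1)\beta_2(\ell_2)e\Big(\frac{a\bar\ell_1\bar\ell_2}{Q}\Big)\bigg|, \]
where $a/Q$ is the fraction $hA/(sm')$ in lowest terms. Its denominator satisfies
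\[ p^{0.4985}\ll\frac{YL}{2H}\leqslant Q\leqslant2YL=2p^{0.5055}. \]
Since $L_1^5=p^{0.48}$ and $L_2^3=p^{0.471}$, Lemma~\ref{energy-lemma}\eqref{energy-primes} applies to the two sets of primes with $k_1=3$ and $k_2=2$, respectively. By Lemma~\ref{holder-lemma}, the double sum is
\[ \ll L\Big(\frac{Q}{L_1^3L_2^2}\Big)^{1/12}\ll Lp^{(0.5055-0.602)/12}\leqslant Lp^{-0.008}. \]
Summing over $h$ and $m'$, we obtain $C(\bv,\bv')\ll N/L_1+NHp^{-0.008}\ll Np^{-0.001}$.
\end{proof}

\begin{proposition}
\label{concentration-prop}
Under the assumptions of this section,
\[ \sum_{n=1}^N\bigg|\frac1{|\cV|}\sum_{\bv\in\cV}W_{\bv}(n)-\mu\bigg|^2\ll Np^{-0.001}. \]
\end{proposition}

\begin{proof}
The left-hand side is at most $|\cV|^{-2}\sum_{\bv,\bv'}C(\bv,\bv')$. For $(r,s)\in\cV$, we have $\gcd(r,s)=1$ and $s>1$, so $r+sn$ never vanishes, and $C(\bv,\bv)\leqslant Np^{o(1)}$ by the divisor bound. The diagonal thus contributes at most $Np^{-0.004+o(1)}$, and Lemma~\ref{covariance-lemma} bounds the rest.
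\end{proof}

\section{Proofs of Theorems~\ref{main-theorem} and~\ref{power-theorem}}
\label{proofs-section}

\subsection{Arbitrary intervals}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
We may assume that $\epsilon\leqslant1/400$. Weights satisfying \eqref{weight} on adjacent intervals can be concatenated, so in constructing $W$ we may also assume that
\[ p^{7/15+2\epsilon}\leqslant N\leqslant3p^{7/15+2\epsilon}. \]
Implied constants can be absorbed at the end by decreasing $\eta$. Put $\sigma=\sigma(u,N)$, and let $\bv_0=(r_0,s_0)\in\Lambda_u$ be a vector of norm $\sigma$ with $s_0\geqslant0$. A nonzero vector $(r,0)\in\Lambda_u$ has norm at least $p/N$, so $1\leqslant s_0<p$ by \eqref{minkowski}. Minimality then gives $\gcd(r_0,s_0)=1$. We distinguish three cases.

\emph{Case 1: $\sigma>p^{1/15}$.} Take $Y=p^{7/15}$, let $\cV$ be the set of admissible vectors in $\Omega_Y$, and let $\cP$ be the set of primes in $(p^{7/15+\epsilon/2},p^{7/15+\epsilon}]$. Since $p/(N\sigma)\leqslant Yp^{-2\epsilon}$, Lemma~\ref{lattice-lemma} gives
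\[ |\cV|N\gg Y^2N^2/p\geqslant p^{13/15}. \]
Thus Proposition~\ref{bilinear-prop}\eqref{many-vectors}, with $\epsilon/2$ in place of $\epsilon$, applies to the indicator function of each dyadic piece of $\cP$.

\emph{Case 2: $\sigma\leqslant p^{1/15}$, and $\bv_0$ is admissible.} Take $Y=\sigma$ and $\cV=\{\bv_0\}$, and let $\cP$ be the set of primes in $(p^{0.135},p^{0.14}]$. For $p^{0.135}\leqslant L\leqslant p^{0.14}$, we have
\[ L\leqslant p^{1/7-1/400},\qquad L^2N^2/Y^3\geqslant p^{0.27+14/15-1/5}=p^{1+1/300}. \]
Thus Proposition~\ref{bilinear-prop}\eqref{small-primes}, with $1/400$ in place of $\epsilon$, applies to the indicator function of each dyadic piece of $\cP$.

In both of these cases, we put $W(n)=0$ if $p\mid u+n$, which happens for at most one $n\in[N]$, and otherwise
\[ W(n)=\frac1{7|\cV|}\sum_{(r,s)\in\cV}\#\{\ell\in\cP:\ell\mid r+sn\}. \]
Here $0<|r+sn|<p$, so $r+sn$ has at most seven prime factors in $\cP$, and $0\leqslant W\leqslant1$. Every $\ell\in\cP$ satisfies $s<\ell\leqslant Np^{-\epsilon}$, so by Mertens' theorem
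\[ \sum_{n=1}^NW(n)=\frac17\sum_{\ell\in\cP}\Big(\frac N{\ell}+\OO(1)\Big)\gg N. \]
The second part of \eqref{weight} follows from Proposition~\ref{bilinear-prop} on summing over the $\OO(\log p)$ dyadic pieces.

\emph{Case 3: $\sigma\leqslant p^{1/15}$, and $r_0\equiv s_0u\pmod{p^2}$.} We take $W=1$. Now $\chi(u+n)=\bar\chi(s_0)\chi(r_0+s_0n)$, and so
\[ S(\chi;u,N)=\frac{\bar\chi(s_0)}{\varphi(s_0)}\sum_{\psi\bmod s_0}\bar\psi(r_0)\sum_{r_0<v\leqslant r_0+s_0N}\chi\psi(v). \]
Each $\chi\psi$ is nonprincipal modulo $qs_0$, because $p\nmid s_0$, and $|v|\leqslant2\sigma N$ throughout. Lemma~\ref{origin-lemma} gives
\[ |S(\chi;u,N)|\leqslant(\sigma N)^{7/8}p^{o(1)}\leqslant p^{7/15+7\epsilon/4+o(1)}\leqslant Np^{-\epsilon/4+o(1)}. \]

This establishes \eqref{weight} in all cases, with a weight that does not depend on $\chi$. We now return to a general $N\geqslant q^{7/30+\epsilon}$, and we may assume that $\eta\leqslant1/4$. The estimate \eqref{main-estimate} follows from
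\[ |S(\chi;u,N)|\leqslant\sum_{n=1}^N(1-W(n))+\bigg|\sum_{n=1}^NW(n)\chi(u+n)\bigg|\leqslant(1-2c+p^{-\eta})N. \]
Finally, $\chi^j$ is primitive for $1\leqslant j<p$, and $\chi(u+n)=0$ for at most $N/p+1$ values of $n$. The Erd\H{o}s--Tur\'an inequality for the points $\chi(u+n)\neq0$ with weights $W(n)$, together with \eqref{weight} for these powers of $\chi$, yields
\[ \sum_{\substack{n\in[N]\\\chi(u+n)\in I}}W(n)=|I|\sum_{n=1}^NW(n)+\OO(Np^{-\eta}\log p). \]
Since $W\leqslant1$ and $|I|\geqslant p^{-\eta/2}$, this implies \eqref{arcs}.
\end{proof}

\subsection{Diophantine intervals}

\begin{proof}[Proof of Theorem~\ref{power-theorem}]
We may assume that $p$ is large. For $N>p^{0.501}$, the claim follows from \eqref{burgess}. Otherwise, we split the sum into sums $S(\chi;u',N')$ with $|u'-u|\leqslant p^{0.501}$ and $p^{0.499}\leqslant N'\leqslant3p^{0.499}$.

Each of these pieces has height at least $p^{0.249}$. Indeed, a nonzero vector $(r,s)\in\Lambda_{u'}$ of smaller norm would have $0<|s|<p^{0.249}$ and $\|su'/p\|\leqslant|r|/p\leqslant3p^{-0.252}$. This would give
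\[ |s|\,\|su/p\|\leqslant p^{0.249}\big(3p^{-0.252}+p^{-0.25}\big)<p^{-1/2000}, \]
contrary to \eqref{diophantine}.

It therefore suffices to estimate $S(\chi;u,N)$ under the assumptions of section~\ref{concentration-section}. Let $(\alpha_{\ell})$ in \eqref{T-def} be the indicator function of $\cM$, so that $T(\bv)=\sum_{n\in[N]}W_{\bv}(n)\chi(u+n)$. By Proposition~\ref{concentration-prop} and the Cauchy--Schwarz inequality,
\[ \mu S(\chi;u,N)=\frac1{|\cV|}\sum_{\bv\in\cV}T(\bv)+\OO(Np^{-1/2000}). \]
The parameters \eqref{parameters} satisfy the hypotheses of Proposition~\ref{bilinear-prop} with $\epsilon=1/2000$, and its condition \eqref{many-vectors} holds because $|\cV|N\asymp p^{0.503}$. So the right-hand side is $\OO(Np^{-2\eta})$ for some absolute $\eta>0$. As $\mu\gg(\log p)^{-2}$, the theorem follows.
\end{proof}

\begin{example}
\label{sqrt2-example}
Let $u\equiv\lfloor\sqrt2\,p\rfloor\pmod p$. Since $s\|s\sqrt2\|\geqslant1/4$ for all $s\geqslant1$, we have
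\[ s\|su/p\|\geqslant\frac14-\frac{s^2}{p}, \]
so \eqref{diophantine} holds for all large $p$. By Roth's theorem, the same is true with any real algebraic irrational in place of $\sqrt2$. Applying Theorem~\ref{power-theorem} to the characters $e(jF_p(x)/p)$ with $1\leqslant j<p$, we find that, for large $p$, the points
\[ \frac{F_p(x)}{p}\bmod1,\qquad\sqrt2\,p<x\leqslant\sqrt2\,p+N, \]
with $p\nmid x$ have discrepancy $\OO(p^{-\eta}\log p)$ for every integer $N\geqslant p^{0.499}$, where $\eta>0$ is absolute.
\end{example}

\end{document}
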